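\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\begin{document}

\title{The critical compressibility factor of associative fluids: sharp bounds and the $1/q$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the partition function how association lowers the critical compressibility factor $Z_c$. For every lattice fluid with equivalent sites and attractive pair interactions we prove $Z_c\le 2\ln2/q_n-1/q_w$, where $q_n$ and $q_w$ are the number-average and weight-average sizes of the associates. This follows from a finer bound, which includes the coordination number, holds at any degree of association, and is asymptotically exact for long-range attraction. For strongly bound $q$-mers we prove $qZ_c=Z_c^{(LG)}+O(\delta)$, where $Z_c^{(LG)}$ is the Ising value and $\delta$ is the dissociation probability. This establishes, for lattice fluids, the factor $1/q$ postulated in the global isomorphism approach, but with a prefactor equal to one. Conversely, in any continuous fluid with a stable pair potential the mean size of the physical clusters is at least $1/Z_c$.
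\end{abstract}
\maketitle

\section{Introduction}

The critical compressibility factor $Z_c=P_c/(n_cT_c)$, with $k_B=1$, is unchanged when the interaction potential is rescaled. It therefore labels the classes of corresponding states \cite{gugg}. Its value is close to $0.29$ for the noble gases. For the alkali metals, water, ammonia and methanol, which form dimers and larger associates near the critical point, it lies between $0.19$ and $0.25$ (we use the data collected in \cite{k14}).

Kulinskii proposed to explain this difference through a global isomorphism between the fluid and a lattice gas \cite{k10}. The lattice density $x$ and temperature $t$ are mapped to
\begin{equation}\label{map}
n=\frac{n_*\,x}{1+z\,t/t_c},\qquad T=T_*\,\frac{z\,t/t_c}{1+z\,t/t_c},
\end{equation}
with material parameters $n_*,T_*,z$, and the two pressures are taken to be proportional. This relates $Z_c$ to the lattice gas value $Z_c^{(LG)}$ \cite{k13}. In \cite{k14} a fluid of $q$-mers was represented by a lattice with $q$ sites per cell, with the result
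\begin{equation}\label{kul}
Z_c=\frac1q\,\frac{(1+z)^2}{z}\,\frac{t_c}{T_*}\,Z_c^{(LG)} .
\end{equation}
The values $q=1,2,4$ were assigned to the sc, bcc and fcc lattices, and low $Z_c$ was interpreted as a sign of association. The argument of \cite{k14} is heuristic and does not cover partial association. Its derivation from statistical mechanics was left open there. The recent treatment by Shevchenko and Kulinskii \cite{sk} again obtains the $q=1$ formula from an assumed relation between the pressures.

On the lattice side, $Z_c^{(LG)}$ has been found one lattice at a time, from exact solutions or series (see e.g.\ \cite{abe}). Mean-field theory gives $2\ln2-1\approx0.386$, and Pylyuk et al.\ recently found $0.382$--$0.386$ for the Curie--Weiss cell fluid \cite{pyl}. It is known that the mean-field and Bethe approximations overestimate $T_c$ \cite{gri,fis}. At a given temperature they underestimate the pressure \cite{ruo}. These two errors act on $Z_c$ in opposite directions, so together they do not bound it. We know of no earlier result that decides between them for a general lattice.

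Our aim is to replace Eq.~\eqref{kul} by statements that follow from the partition function. Section~\ref{s2} states a sharp bound on $Z_c$ for any lattice and any degree of association, and compares it with the data. Section~\ref{s3} proves it. Section~\ref{s4} proves the $1/q$ law with an error estimate and examines the prefactor in Eq.~\eqref{kul}. Section~\ref{s5} shows, for continuous fluids, that low $Z_c$ forces association.

\section{Critical compressibility factor of associative lattice fluids}\label{s2}

Consider a periodic lattice in $d\ge2$ dimensions with occupation numbers $n_i=(1+\sigma_i)/2$ and energy $-\sum_{i<j}\varepsilon_{ij}n_in_j$. Here $\varepsilon_{ij}\ge0$ and $\sum_j\varepsilon_{ij}<\infty$. Split the attraction into association bonds and a residual part,
\begin{equation}
K_{ij}\equiv\frac{\varepsilon_{ij}}{4T}=A_{ij}+B_{ij},\qquad A_{ij},B_{ij}\ge0 ,
\end{equation}
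both proportional to $1/T$. The bonds $A$ may join sites into cells, chains or networks. Let $\zeta$ be the number of sites $j$ with $B_{0j}>0$. We allow $\zeta=\infty$, which includes $r^{-6}$ tails.

We assume that all sites are equivalent. Precisely, a group that contains the lattice translations as a normal subgroup preserves $A$ and $B$ and maps any site to any other. We work on tori of $N$ sites, with couplings summed over periodic images. The limit $N\to\infty$ is taken along a sequence on which the averages below converge.

Let $T_c>0$ be the temperature below which the density has a jump. By the Lee--Yang theorem \cite{ly}, the jump can occur only at $\mu=-\frac12\sum_j\varepsilon_{0j}$. At this chemical potential $\av{n_i}=1/2$, and
\begin{equation}\label{xi}
\Xi=\sum_\sigma e^{\sum_{i<j}K_{ij}(\sigma_i\sigma_j-1)},\qquad
Z=\frac2N\ln\Xi,\qquad \chi=\frac{\av{M^2}}{N},
\end{equation}
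where $M=\sum_i\sigma_i$ and $\chi$ is the susceptibility.

To count associates we use the Fortuin--Kasteleyn (FK) representation \cite{fk,grim}. If each link $ij$ is open independently with probability $1-e^{-2K_{ij}}$, then $\Xi$ is the mean of $2^k$, where $k$ is the number of clusters. The FK measure is this distribution reweighted by $2^k$. Under it each cluster is filled or emptied independently with probability $1/2$, and $\av{\sigma_i\sigma_j}$ is the probability that $i$ and $j$ are connected.

The \emph{reference system} is the one with $B=0$ at the same temperature and at half filling. Its filled clusters, the droplets of Coniglio and Klein \cite{ck}, are our associates. Their number-average size is $q_n=N/\av k$. Their weight-average size $q_w$ equals the reference susceptibility. Let $Z_0$ be the reference compressibility factor. Our main result is that, with the reference quantities evaluated at $T_c$,
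\begin{equation}\label{main}
\boxed{\;Z_c\le Z_0+\zeta\ln\Bigl(1-\frac{1}{\zeta q_w}\Bigr)\le Z_0-\frac1{q_w}\le\frac{2\ln2}{q_n}-\frac1{q_w}\;}
\end{equation}
For $\zeta=\infty$ the second expression is read as the third.

Without association $Z_0=2\ln2$ and $q_w=1$, so
\begin{equation}\label{bethe}
Z_c^{(LG)}\le2\ln2-\zeta\ln\frac{\zeta}{\zeta-1}\le 2\ln2-1 .
\end{equation}
Thus the Bethe and mean-field values are upper bounds for every such lattice gas. For the sc, bcc and fcc lattices Eq.~\eqref{bethe} gives $0.293$, $0.319$ and $0.343$, while the values quoted in \cite{k14} are $0.221$, $0.239$ and $0.246$.

Table~\ref{t1} lists other cases in which the reference system is elementary. The dimer entry decreases continuously from $2\ln2-1$ to half that value as the degree of dimerization $\alpha$ goes from $0$ to $1$.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
Associates & $q_w$ & $Z_0$ & Bound $Z_0-1/q_w$ on $Z_c$\\ \hline
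dimers, $\alpha=\tanh A$ & $1+\alpha$ & $2\ln2-\ln(1+\alpha)$ & $2\ln2-\ln(1+\alpha)-(1+\alpha)^{-1}$\\
chains & $e^{2A}$ & $2\ln(1+1/q_w)$ & $2\ln(1+1/q_w)-1/q_w$\\
rigid $q$-mers & $q$ & $2\ln2/q$ & $(2\ln2-1)/q$\\ \hline
\end{tabular}
\caption{Bounds valid for any residual attraction. $A$ is the coupling of one bond at $T_c$.}\label{t1}
\end{table}

Rigid dimers have $Z_c<0.194$ and rigid tetramers have $Z_c<0.097$. No lattice fluid of our class made of such associates can therefore give the values $0.214$ and $0.17$ obtained from Eq.~\eqref{kul} in \cite{k14}. If the measured values are to be described by a dimerizing lattice fluid, the dimerization must be incomplete (Table~\ref{t2}).

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Li, K, Cs & Rb & Na, H$_2$O & NH$_3$\\ \hline
$Z_c$ & 0.21 & 0.22 & 0.23 & 0.25\\
$\alpha$ less than & 0.94 & 0.90 & 0.86 & 0.78\\ \hline
\end{tabular}
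\caption{Limits on $\alpha$ from the first row of Table~\ref{t1}, taking the quoted $Z_c$ as exact.}\label{t2}
\end{table}

The bound \eqref{main} is sharp in three senses.

\emph{Trees.} Join copies of a finite reference cell into a tree, with $\zeta$ equal residual couplings $B$ per site, and put $w=\tanh B$. Each residual edge multiplies $\Xi$ by $1/(1+w)$. With the Bethe--Peierls count of $\zeta/2$ edges per site, $Z=Z_0-\zeta\ln(1+w)$. Let $y$ be the sum of the correlations of a site when one of its residual edges is removed. Then $\chi=(1+w)y=q_w(1+\zeta wy)$, so $1/\chi=1/q_w-\zeta w/(1+w)$. Setting $1/\chi=0$ gives equality in the first bound of Eq.~\eqref{main}.

\emph{Long-range attraction in three dimensions.} Put a cell of $q$ equivalent sites at each point of $\mathbb Z^3$. Let $B_{ij}=\hat B\,J(x-y)/q$ for sites in distinct cells $x,y$, with $J(x)\propto e^{-\gamma|x|_1}$ for $x\ne0$ and $\sum_{x\ne0} J(x)=1$. The total spins $S_x$ of the cells then have a reflection-positive interaction. By the infrared bound \cite{fils} there is long-range order whenever
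\[
\frac{\hat B}{q}\av{S_0^2}>I\equiv\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac1{1-\hat J(k)} .
\]
Griffiths' inequalities give $\av{S_0^2}\ge q\,q_w$, so $\hat Bq_w\le I$ at $T_c$. Also $Z\ge Z_0-\hat B$, by Eq.~\eqref{dZ} below. Hence
\begin{equation}\label{sand}
Z_0-\frac{I}{q_w}\le Z_c\le Z_0-\frac1{q_w}.
\end{equation}
Since $I\to1$ as $\gamma\to0$ \cite{bcc}, the relation $Z_c=Z_0-1/q_w$ becomes exact at every degree of association.

\emph{Large coordination number.} For nearest neighbors on $\mathbb Z^d$ with $A=0$ and $\zeta=2d$, the infrared bound gives $\zeta K_c\le1+1/\zeta+O(\zeta^{-2})$. The neighbor correlation is at least $\tanh K$, so Eq.~\eqref{dZ} gives $Z_c\ge2\ln2-\zeta\ln(1+\tanh K_c)$. This agrees with Eq.~\eqref{bethe} up to $O(\zeta^{-2})$.

\section{Pressure and susceptibility: proof of the bound}\label{s3}

We switch on the residual attraction and show that $1/\chi$ cannot fall to zero unless $Z$ falls by a definite amount. Differential inequalities for $\chi$ are a classical way to bound $T_c$ \cite{ag}. They usually rest on Lebowitz's inequality \cite{leb}. We need a stronger form, Eq.~\eqref{cov}, which is exact on trees.

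We use Griffiths' inequalities as follows \cite{gin}. For nonnegative couplings and fields, products of spins have nonnegative means and covariances. Moreover $|\av{\prod_{i\in S}\sigma_i}_{h'}|\le\av{\prod_{i\in S}\sigma_i}_h$ whenever $|h_i'|\le h_i$ for all $i$.

\emph{Step 1: comparison of variances.} We claim that in any finite ferromagnet
\begin{equation}\label{var}
\Var_{h'}M\ge\Var_hM\qquad\text{if } |h'_i|\le h_i\text{ for all } i .
\end{equation}
The proof uses the classical duplication of variables \cite{leb}. Take two independent copies $\sigma,\tilde\sigma$ in the field $h$, and let $D$ be the set of sites where they differ. In the sum of the two energies, the couplings between $D$ and its complement cancel, and so do the fields on $D$. For $y_i\in[0,1]$ define
\[
Q(y,h)=\sum_\tau\exp\Bigl(2\sum_{i<j}K_{ij}y_iy_j\tau_i\tau_j+2\sum_ih_iy_i\tau_i\Bigr),\qquad \tau_i=\pm1 .
\]
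The law of $D$ is then $\pi_h(D)\propto Q(1_D,0)\,Q(1-1_D,h)$. Given $D$, the spins on $D$ form a zero-field Ising model with couplings $2K$. Let $Y(D)$ be the mean of $(\sum_{i\in D}\sigma_i)^2$ in that model. Then
\[
\Var_hM=\tfrac12\av{(M-\tilde M)^2}=2\sum_D\pi_h(D)Y(D),
\]
and the same holds for $h'$. Griffiths' inequalities give three facts.

(i) $Y(D)$ increases with $D$.

(ii) Put $X_i=2\sum_lK_{il}y_l\tau_i\tau_l+2h_i\tau_i$. For $h\ge0$ and $i\ne j$,
\[
\partial_{y_i}\partial_{y_j}\ln Q=2K_{ij}\av{\tau_i\tau_j}+\Cov(X_i,X_j)\ge0 .
\]
The substitution $y\to1-y$ preserves this sign. Hence $\pi_h(D\cup D')\,\pi_h(D\cap D')\ge\pi_h(D)\,\pi_h(D')$.

(iii) The derivative of $\ln Q(y,h)-\ln Q(y,h')$ with respect to $y_i$ is
\[
2\sum_lK_{il}y_l\bigl(\av{\tau_i\tau_l}_h-\av{\tau_i\tau_l}_{h'}\bigr)+2\bigl(h_i\av{\tau_i}_h-h'_i\av{\tau_i}_{h'}\bigr)\ge0 .
\]
Hence $\pi_{h'}(D)/\pi_h(D)$ increases with $D$.

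By (ii) and the FKG inequality \cite{fkg}, increasing functions are positively correlated under $\pi_h$. Applying this to $Y$ and $\pi_{h'}/\pi_h$ gives Eq.~\eqref{var}.

\emph{Step 2: the effect of one coupling.} Return to zero field. Fix sites $u\ne v$ and put $g=\av{\sigma_u\sigma_v}$. Let the subscripts $++$ and $+-$ denote conditioning on the values of $(\sigma_u,\sigma_v)$. Spin-flip symmetry gives
\[
\Cov(M^2,\sigma_u\sigma_v)=\tfrac12(1-g^2)\bigl(\av{M^2}_{++}-\av{M^2}_{+-}\bigr).
\]
The two conditionings exert the fields $K_{iu}+K_{iv}$ and $K_{iu}-K_{iv}$ on the other spins. By Eq.~\eqref{var}, $\av{M^2}_{+-}\ge\Var_{+-}M\ge\Var_{++}M$. The bracket is therefore at most $\av M_{++}^2$. Since all sites are equivalent,
\[
2\chi=\av{M(\sigma_u+\sigma_v)}=(1+g)\av M_{++}.
\]
Combining these relations,
\begin{equation}\label{cov}
\Cov(M^2,\sigma_u\sigma_v)\le2\chi^2\,\frac{1-g}{1+g}.
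\end{equation}
Lebowitz's inequality gives only $2\chi^2$ on the right.

\emph{Step 3: integration.} Take the couplings $A+\lambda B$ with $0\le\lambda\le1$, and put $g_j(\lambda)=\av{\sigma_0\sigma_j}\ge0$. Equations~\eqref{xi} and \eqref{cov} give
\begin{align}
-\frac{dZ}{d\lambda}&=\sum_jB_{0j}(1-g_j),\label{dZ}\\
-\frac{d\chi^{-1}}{d\lambda}&\le\sum_jB_{0j}\frac{1-g_j}{1+g_j}.\label{dchi}
\end{align}
Define $s_j(\lambda)=\int_0^\lambda B_{0j}\,(1-g_j)/(1+g_j)\,d\lambda'$. Equation~\eqref{dchi} implies
\[
\sum_js_j(1)\ge\frac1{q_w}-\frac1\chi ,
\]
where $\chi$ now refers to $\lambda=1$. Removing all other couplings shows that $g_j\ge w_j\equiv\tanh(\lambda B_{0j})$. Hence $(1-g_j)/(1+g_j)\le e^{-2\lambda B_{0j}}$, and
\[
s_j\le\tfrac12\bigl(1-e^{-2\lambda B_{0j}}\bigr)=\frac{w_j}{1+w_j}\le\frac{g_j}{1+g_j}.
\]
Equivalently, $1+g_j\ge1/(1-s_j)$. Equation~\eqref{dZ} now yields
\[
Z_0-Z=\sum_j\int(1+g_j)\,ds_j\ge-\sum_j\ln\bigl(1-s_j(1)\bigr).
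\]
The sum has at most $\zeta$ nonzero terms, and $-\ln(1-s)$ is convex and increasing. On every torus and at every temperature we therefore have
\begin{equation}\label{finite}
Z\le Z_0+\zeta\ln\Bigl[1-\frac1\zeta\Bigl(\frac1{q_w}-\frac1\chi\Bigr)\Bigr].
\end{equation}
For $\zeta=\infty$ we use $-\ln(1-s)\ge s$ and obtain $Z\le Z_0-1/q_w+1/\chi$.

\emph{Step 4: the critical point.} The magnetization is concave in a positive field \cite{ghs}, so $N^{-1}\ln\av{e^{hM}}\le\chi h^2/2$ for $h>0$. For $T<T_c$ the limit of the left side is at least $m_sh$, where $m_s>0$ is the spontaneous magnetization. Since $h$ is arbitrary, $\chi(T)\to\infty$ as $N\to\infty$. Next apply Eq.~\eqref{dchi} to the increment $K(T)-K(T_c)$:
\[
\frac1{\chi(T_c)}\le\frac1{\chi(T)}+\Bigl(\frac{T_c}{T}-1\Bigr)\sum_jK_{0j}(T_c).
\]
Letting $N\to\infty$ and then $T\uparrow T_c$ shows that $1/\chi(T_c)\to0$. Equation~\eqref{finite} then gives the first inequality in Eq.~\eqref{main}.

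The second inequality follows from $\ln(1-s)\le-s$. For the third, Jensen's inequality in the reference FK measure gives $1/\Xi=\av{2^{-k}}\ge2^{-\av k}$, that is, $Z_0\le2\ln2/q_n$. This completes the proof.

\section{Strong association and the $1/q$ law}\label{s4}

Place a cell of $q$ sites at each vertex of a periodic lattice $\mathcal L$ with coordination number $\kappa$. Let $A$ act only within cells and $B$ only between adjacent cells. Suppose that the $B_{ij}$ between any two adjacent cells add up to the same coupling $K$, and let $K_c$ be its value at $T_c$. Let $K^{(LG)}$ and $Z_c^{(LG)}$ be the critical coupling and critical compressibility factor of the nearest-neighbor lattice gas on $\mathcal L$.

Call a cell \emph{intact} if its internal open links connect all its sites. Let $\delta$ be the FK probability that an isolated cell is not intact, at the temperature where $K=K^{(LG)}$. For a dimer, $\delta=1-\tanh A$. We prove that there are constants $C,\delta_0>0$, depending only on $\mathcal L$, such that
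\begin{equation}\label{law}
-C\delta\le qZ_c-Z_c^{(LG)}\le-2\ln(1-\delta)\qquad\text{for }\delta\le\delta_0 .
\end{equation}

Making the cells rigid increases all correlations, so $K_c\ge K^{(LG)}$. We may thus restrict attention to $K\ge K^{(LG)}$. By monotonicity of FK measures in the couplings and boundary conditions \cite{grim}, each cell is then intact with probability at least $1-\delta$, given any states of the links outside it.

The spin configurations that are constant on every cell contribute to $\Xi$ exactly the partition function of $\mathcal L$. Their probability is at least that of all cells being intact, hence at least $(1-\delta)^{N/q}$. Therefore
\[
0\le qZ-Z^{(LG)}(K)\le-2\ln(1-\delta).
\]
By Eq.~\eqref{dZ}, $Z^{(LG)}(K)$ decreases with $K$ at a rate of at most $\kappa$. This proves the upper bound in Eq.~\eqref{law}. The lower bound follows once we show that $K_c-K^{(LG)}\le C'\delta$.

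Take a finite box of cells and wire its exterior into one intact cell. For an edge $e=xy$ of $\mathcal L$, set $\xi_e=1$ if both cells are intact and some link between them is open. Otherwise set $\xi_e=0$. Condition on the values of $\xi$ on all edges other than $e$.

We first bound the probability that $x$ is not intact. Condition also on all links that do not touch $x$. If another edge at $x$ has $\xi=1$, then $x$ is intact. Otherwise we are conditioning on the event that $\xi=0$ on the other edges at $x$. This event has probability at least $e^{-2\kappa K}$, because each link is closed with conditional probability at least $e^{-2B_{ij}}$. So $x$ fails to be intact with conditional probability at most $\delta e^{2\kappa K}$, and the same holds for $y$. Both are intact with conditional probability at least $1-\eta$, where $\eta=2\delta e^{2\kappa K}$.

Now suppose both are intact, and fix all links except those between $x$ and $y$. Put $p=1-e^{-2K}$. Then $\xi_e=1$ with probability $p$ if the two cells are already connected, and with probability $p/(2-p)$ if not. A connection by $\xi$-edges implies a connection by links. The conditional probabilities of $\xi_e=1$ are therefore at least those of the FK model on $\mathcal L$ with parameter
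\[
p'=\bigl(1-2\delta e^{2\kappa K}\bigr)\bigl(1-e^{-2K}\bigr).
\]
By Holley's criterion \cite{ghm}, $\xi$ stochastically dominates that model. Hence the fluid has a density jump whenever $p'>1-e^{-2K^{(LG)}}$. The two sides are equal at $\delta=0$, $K=K^{(LG)}$, and $\partial p'/\partial K>0$ there. For small $\delta>0$ the inequality thus holds at $K=K^{(LG)}+C'\delta$, with $C'$ depending only on $\mathcal L$. The case $\delta=0$ is immediate. This proves Eq.~\eqref{law}.

Equation~\eqref{law} confirms the factor $1/q$ in Eq.~\eqref{kul}, with two corrections. First, $q$ and $\mathcal L$ are independent. The bcc and fcc lattices have one site per primitive cell and do not themselves encode association.

Second, the remaining prefactor is one. The same is true for any fluid that is exactly isomorphic to the lattice model. Indeed, Eq.~\eqref{map} and proportionality of the pressures make the ratio of the two compressibility factors a function of temperature alone. For finite bond energies both factors tend to $1$ at zero density, so the ratio is $1$. Equations~\eqref{main} and \eqref{law} then hold for the fluid as well. A different prefactor, such as the value $1.27$ for the sc lattice in \cite{k14}, requires a departure from exact isomorphism. One such departure is the background pressure added in \cite{sk}.

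\section{Continuous fluids: low $Z_c$ requires association}\label{s5}

The converse implication needs no lattice. Consider classical particles in a bounded vessel with any stable pair potential $u$, which may depend on orientations. In the spirit of Hill's physical clusters \cite{hill}, write
\[
e^{-u/T}=b+c,\qquad b\ge0,\quad0\le c\le1 .
\]
Expand the product over pairs, and call a pair linked if it carries the factor $b$. For example, $c=\min(1,e^{-u/T})$ links each attracting pair with probability $1-e^{u/T}$. Let $m$ be the number of linked clusters, including single particles, and let $\mathcal N$ be the number of particles. With $\bar q=\av{\mathcal N}/\av m$ we show that
\begin{equation}\label{cont}
Z=\frac{\ln\Xi}{\av{\mathcal N}}\ge\frac1{\bar q}.
\end{equation}

Grouping the particles into clusters $\gamma$ gives
\[
\Xi=\sum_m\frac1{m!}\int F\,d\nu(\gamma_1)\cdots d\nu(\gamma_m).
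\]
The measure $\nu$ contains the activities and all factors within one cluster. The function $F=e^{-W}\le1$ is the product of $c$ over pairs of particles in different clusters. The total mass satisfies $|\nu|\le\Xi<\infty$. Thus $\Xi=e^{|\nu|}\,\mathbb EF$, where $\mathbb E$ refers to the Poisson process of clusters with intensity $\nu$.

Assume first that $c>0$. Wu's logarithmic Sobolev inequality \cite{wu} states that, for positive integrable $F$,
\[
\mathbb E[F\ln F]-\mathbb EF\,\ln\mathbb EF\le\mathbb E\int\Bigl(F^\gamma\ln\frac{F^\gamma}{F}-F^\gamma+F\Bigr)d\nu(\gamma).
\]
Here $F^\gamma$ is $F$ with the cluster $\gamma$ added. By the Mecke formula, integrating over an added cluster is the same as summing over the clusters present. Since $W$ is a sum over pairs of clusters, dividing by $\mathbb EF$ gives
\[
-\av W+|\nu|-\ln\Xi\le-2\av W-\av m+|\nu| .
\]
Hence $\ln\Xi\ge\av m+\av W\ge\av m$, which is Eq.~\eqref{cont}. If there is a hard core, replace $c$ by $\max(c,\theta)$ in $F$ only, and let $\theta\to0$ by dominated convergence.

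Equality holds for an ideal mixture of clusters, $F=1$. A discrete counterpart for the hard-core model is due to Campos and Samotij (see \cite{dst}). Equation~\eqref{cont} holds in every vessel, so it passes to the thermodynamic limit and gives $\bar q\ge1/Z_c$ at the critical point. In particular, the fraction of unlinked particles is at most $Z_c$. These clusters count all of the attraction, so $\bar q$ differs from the $q_n$ of Section~\ref{s2}. The bound is $\bar q>3.4$ for $Z_c=0.29$ and $\bar q>4.7$ for $Z_c=0.21$.

\section*{Discussion}

Equation~\eqref{main} bounds $Z_c$ through quantities of the bonded system alone. It covers any lattice with equivalent sites, any summable pair attraction and any degree of association, and it has no adjustable parameter. It becomes an equality for long-range attraction, Eq.~\eqref{sand}. For nearest-neighbor attraction and strong bonds, $Z_c$ is determined up to $O(\delta)$ by Eq.~\eqref{law}. Together with Eq.~\eqref{cont}, these results prove both directions of the connection suggested in \cite{k14}, each with its stated definition of an associate. Association lowers the largest possible $Z_c$ of a lattice fluid, and a low $Z_c$ forces clustering.

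The results have limits. Equivalence of the sites cannot be dropped from Eq.~\eqref{main}: if a sparse sublattice condenses while the other sites are almost free, $Z_c$ approaches $2\ln2$. Lattice models with saturating or many-body bonds are not covered. We have also not derived the mapping \eqref{map} for the Lennard-Jones fluid. Table~\ref{t2} therefore constrains lattice descriptions of the listed substances, and only Eq.~\eqref{cont} applies directly to continuous fluids. Whether an upper bound like Eq.~\eqref{main} holds without particle--hole symmetry remains open.

\begin{thebibliography}{99}
\bibitem{gugg} E. A. Guggenheim, J. Chem. Phys. \textbf{13}, 253 (1945).
\bibitem{k14} V. L. Kulinskii, \emph{The critical compressibility factor value: associative fluids and liquid alkali metals}, arXiv:1405.3717.
\bibitem{k10} V. L. Kulinskii, J. Phys. Chem. B \textbf{114}, 2852 (2010).
\bibitem{k13} V. L. Kulinskii, \emph{The critical compressibility factor of fluids from the global isomorphism approach}, arXiv:1308.5246.
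\bibitem{sk} L. Shevchenko and V. Kulinskii, arXiv:2606.08178.
\bibitem{abe} R. Abe, T. Dotera, and T. Ogawa, Prog. Theor. Phys. \textbf{84}, 425 (1990).
\bibitem{pyl} I. V. Pylyuk, O. A. Dobush, M. P. Kozlovskii, R. V. Romanik, and M. A. Shpot, arXiv:2610.18411.
\bibitem{gri} R. B. Griffiths, Commun. Math. Phys. \textbf{6}, 121 (1967).
\bibitem{fis} M. E. Fisher, Phys. Rev. \textbf{162}, 480 (1967).
\bibitem{ruo} N. Ruozzi, \emph{The Bethe partition function of log-supermodular graphical models}, Adv. Neural Inf. Process. Syst. \textbf{25} (2012).
\bibitem{ly} T. D. Lee and C. N. Yang, Phys. Rev. \textbf{87}, 410 (1952).
\bibitem{fk} C. M. Fortuin and P. W. Kasteleyn, Physica \textbf{57}, 536 (1972).
\bibitem{grim} G. Grimmett, \emph{The Random-Cluster Model} (Springer, Berlin, 2006).
\bibitem{ck} A. Coniglio and W. Klein, J. Phys. A \textbf{13}, 2775 (1980).
\bibitem{fils} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. \textbf{62}, 1 (1978).
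\bibitem{bcc} M. Biskup, L. Chayes, and N. Crawford, J. Stat. Phys. \textbf{122}, 1139 (2006).
\bibitem{ag} M. Aizenman and R. Graham, Nucl. Phys. B \textbf{225}, 261 (1983).
\bibitem{leb} J. L. Lebowitz, Commun. Math. Phys. \textbf{35}, 87 (1974).
\bibitem{gin} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{fkg} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. \textbf{22}, 89 (1971).
\bibitem{ghs} R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. \textbf{11}, 790 (1970).
\bibitem{ghm} H.-O. Georgii, O. H\"aggstr\"om, and C. Maes, in \emph{Phase Transitions and Critical Phenomena}, Vol. 18 (Academic Press, 2001), Theorem 4.8.
\bibitem{hill} T. L. Hill, J. Chem. Phys. \textbf{23}, 617 (1955).
\bibitem{wu} L. Wu, Probab. Theory Relat. Fields \textbf{118}, 427 (2000).
\bibitem{dst} E. Davies, J. S. Sandhu, and B. Tan, arXiv:2505.13396.
\end{thebibliography}

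\end{document}
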